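\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathptmx}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Leb}{\operatorname{Leb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Twisted cohomological equations via eigenvalue monotonicity]
{Twisted Cohomological Equations for Translation Flows\\ via Eigenvalue Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Translation flows, twisted cohomological equations, Sobolev estimates, min-max principle}
\subjclass[2020]{37C10, 37E35, 37A20, 47A10}

\begin{document}

\begin{abstract}
We give a short proof of Forni's theorem that twisted cohomological equations on translation surfaces can be solved with a loss of at most $3+$ Sobolev derivatives. The harmonic analysis of the original argument is replaced by the monotonicity of the eigenvalues of Hermitian matrices and the additivity of the trace. The proof works in every direction, for almost every twisting parameter. The same method gives the stability of product translation flows.
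\end{abstract}

\maketitle

\section{Introduction}

\noindent The cohomological equation for translation flows in higher genus was first solved by G.~Forni \cite{F97}, on every surface and in almost every direction, by means of boundary values of holomorphic functions on the disk. Sharper results for typical or self-similar flows and interval exchanges were later obtained by renormalization \cite{MMY05}, \cite{F07}, \cite{MY16}, \cite{FGL}.

In \cite{F22} Forni extended his first method to the twisted equation, which governs translation flows on the product of a surface with a circle. In this paper we derive his main theorem from a lemma of linear algebra.

\medskip
\noindent Let $(M,h)$ be a translation surface, with horizontal and vertical unit vector fields $S$ and $T$. For $\theta\in\T:=\R/2\pi\Z$, put $S_\theta:=(\cos\theta)S+(\sin\theta)T$. We write $H^s_h(M)$ for the weighted Sobolev spaces and $|\cdot|_s$ for their norms (see \S\ref{sec:analysis}). For $\sigma\in\R$, the space of twisted invariant distributions is
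$$
\mathcal I^s_{\theta,\sigma}:=\{D\in H^{-s}_h(M)\mid (S_\theta+\imath\sigma)D=0 \text{ in } H^{-(s+1)}_h(M)\}\,.
$$
As in \cite[\S5.1]{F22}, distributions are paired with functions by extending the Hermitian product of $L^2$. Thus $\mathcal I^s_{\theta,\sigma}$ consists of the bounded functionals on $H^s_h(M)$ that vanish on $(S_\theta+\imath\sigma)H^{s+1}_h(M)$.

\begin{theorem}\label{thm:main}
Let $(M,h)$ be a translation surface. For every $\theta\in\T$, Lebesgue almost every $\sigma\in\R$ has the following property. Let $s>3$ and let $k$ be the largest integer smaller than $s$. If $f\in H^s_h(M)$ is annihilated by $\mathcal I^s_{\theta,\sigma}$, then the equation
$$
(S_\theta+\imath\sigma)u=f
$$
has a solution $u$ which belongs to $H^r_h(M)$ for all $r<k-2$, and in particular for all $r<s-3$. It satisfies
$$
|u|_r\le C_{r,s}(\theta,\sigma)\,|f|_s\,,
$$
with a constant independent of $f$.
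\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{F22} is this statement for almost every $\theta$ and for $r<s-3$. It is conjectured there that the optimal loss is $1+$. We do not prove that conjecture: our loss is $2+$ when $s$ is just above an integer, and at most $3+$ in general.
\end{remark}

\noindent The proof in \cite{F22} varies the direction $\theta$. It factors the operator through twisted Cauchy--Riemann operators and extends the resulting partial isometry to a unitary operator. The resolvent of that operator is then controlled by non-tangential maximal functions in Hardy spaces of exponent $p<1$. We fix $\theta$ and vary $\sigma$, which is already a spectral parameter for the symmetric operator $\imath S_\theta$. We show that any compact set of parameters where the a priori bound fails is swept out by the eigenvalues of a monotone family of Hermitian matrices. Its measure is therefore bounded by a trace (Lemma~\ref{lemma:key}). The rest of the scheme is Forni's \cite{F97}, \cite{F07}, \cite{F22}: the Sobolev spaces, the use of Weyl's bound, the gain of regularity by commutation, and the passage from a priori bounds to solutions.

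Estimates like Lemma~\ref{lemma:key} are known in spectral theory. The scalar prototype is Boole's identity \cite{Bo}. For self-adjoint operators, the almost everywhere bound follows from the limiting absorption principle of de Branges \cite{dB} and Birman--\`Entina \cite{BE}. A weak $L^1$ form, based on work of Naboko, is proved in \cite[Appendix C]{AENSS} with the vector-valued Hilbert transform. Our finite-dimensional argument borrows the ideas behind the Birman--Schwinger principle and Wegner's estimate \cite{We}, and relies on none of these results.

\medskip
\noindent We also recover the main application in \cite{F22}. For $s,\nu\ge0$, let $H^{s,\nu}_h(M\times\T)$ be the space of functions $f=\sum_{\ell\in\Z}f_\ell\, e^{\imath\ell\phi}$, with $f_\ell\in H^s_h(M)$, such that
$$
|f|_{s,\nu}^2:=\sum_{\ell\in\Z}(1+\ell^2)^\nu|f_\ell|_s^2<+\infty\,.
$$
Put $X_{\theta,c}:=S_\theta+c\,\partial/\partial\phi$. A bounded functional on this space is called $X_{\theta,c}$-invariant if it vanishes on $X_{\theta,c}H^{s+1,\nu+1}_h(M\times\T)$.

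\begin{theorem}\label{thm:product}
Let $(M,h)$ be a translation surface. For almost every $\theta\in\T$, almost every $c\in\R$ has the following property. Let $s>3$ and $\nu>0$. If $f\in H^{s,\nu}_h(M\times\T)$ is annihilated by all $X_{\theta,c}$-invariant functionals, then $X_{\theta,c}u=f$ has a solution such that, for all $r<s-3$ and $\mu<\nu$,
$$
|u|_{r,\mu}\le C^{(\mu,\nu)}_{r,s}(\theta,c)\,|f|_{s,\nu}\,.
$$
\end{theorem}

\noindent In \cite[Theorem 1.3]{F22} the range is $\nu>2$ and $\mu<\nu-2$.

\medskip
\noindent Section~\ref{sec:analysis} defines the Sobolev spaces and proves the two standard facts about them that we need. Section~\ref{sec:spectral} contains the lemma on symmetric operators. Theorem~\ref{thm:main} is proved in \S\S\ref{ss:apriori}--\ref{ss:smooth}. The last subsection, \S\ref{ss:product}, is not needed for that proof; it treats the untwisted equation and Theorem~\ref{thm:product}.

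\section{Sobolev spaces on translation surfaces}\label{sec:analysis}

\noindent The definitions in this section are those of \cite[\S2]{F07} and \cite[\S2]{F22}.

Let $\Sigma_h$ be the set of zeros of $h$. Let $L^2_h(M)$ be the $L^2$ space of the flat area form, with product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|_0$. The fields $S$ and $T$ commute on $M\setminus\Sigma_h$, and they are essentially skew-adjoint on $C_0^\infty(M\setminus\Sigma_h)$ \cite[\S2.1]{F07}. They therefore act as \emph{commuting skew-symmetric operators} on their maximal common invariant domain
$$
H^\infty_h(M)=\{v\in C^\infty(M\setminus\Sigma_h)\mid S^iT^jv\in L^2_h(M)\text{ for all }i,j\ge0\}\,.
$$
Put $\Delta:=S^2+T^2$ and $\mathcal Q(u,v):=\langle Su,Sv\rangle+\langle Tu,Tv\rangle$. The space $H^1_h(M)$ is the completion of $H^\infty_h(M)$ for the norm $|v|_1^2:=|v|_0^2+\mathcal Q(v,v)$. By continuity, $S$ and $T$ are skew-symmetric on $H^1_h(M)$.

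The first fact is the easy half of Weyl's law (compare \cite[Theorems 2.3 and 2.5]{F97}).

\begin{lemma}\label{lemma:Weyl}
The space $L^2_h(M)$ has an orthonormal basis $(e_n)_{n\ge0}$ of eigenfunctions of the form $\mathcal Q$ on $H^1_h(M)$. The eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ satisfy
$$
Z_t:=\sum_{n\ge0}(1+\lambda_n)^{-1-t}<+\infty\,,\quad\text{for all }t>0\,.
$$
\end{lemma}

\begin{proof}
Triangulate $M$ by $m$ Euclidean triangles, with $\Sigma_h$ among the vertices. Cut each of them into $N^2$ similar triangles, smaller by a factor $N$. If $u\in H^1_h(M)$ has zero average on every small triangle, the rescaled Poincar\'e inequality gives $|u|_0^2\le CN^{-2}\mathcal Q(u,u)$, with $C$ independent of $N$. These are $mN^2$ linear conditions on $u$. By the min-max principle, the spectrum is discrete and $\lambda_{mN^2}\ge N^2/C$, so the series converges. Since $M\setminus\Sigma_h$ is connected, the kernel of $\mathcal Q$ consists of the constants.
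\end{proof}

\noindent The \emph{Friedrichs norms} are
$$
\|v\|_a^2:=\sum_{n\ge0}(1+\lambda_n)^a\,|\langle v,e_n\rangle|^2\,,\qquad a\in\R\,.
$$
They increase with $a$, and $\|v\|_0=|v|_0$, $\|v\|_1=|v|_1$. For $s\ge0$, with integer part $[s]$ and fractional part $\{s\}$, the \emph{weighted Sobolev space} $H^s_h(M)$ is the completion of $H^\infty_h(M)$ for the norm
\begin{equation}\label{eq:norm}
|v|_s^2:=\sum_{i+j\le[s]}\|S^iT^jv\|_{\{s\}}^2\,.
\end{equation}
It is a subspace of $L^2_h(M)$, since the operators $S^iT^j$ are closable. Its dual is $H^{-s}_h(M)$. It is immediate from these definitions that $S$ and $T$ are bounded from $H^{s+1}_h(M)$ to $H^s_h(M)$, and that $|v|_r\le C_{r,s}|v|_s$ for $r\le s$.

The second fact relates the two families of norms (compare \cite[\S2]{F07}).

\begin{lemma}\label{lemma:norms}
For all $v\in H^\infty_h(M)$, $a\in\R$ and $t\in(0,1)$,
$$
\|v\|_{a+2}=\|(I-\Delta)v\|_a<+\infty\qquad\text{and}\qquad \|v\|_{3+t}\le C\,|v|_{3+t}\,.
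$$
\end{lemma}

\begin{proof}
By skew-symmetry, $\langle-\Delta v,e_n\rangle=\mathcal Q(v,e_n)=\lambda_n\langle v,e_n\rangle$. This gives the identity, and finiteness follows by iterating it.

Let $X$ be $S$ or $T$. For $w\in H^1_h(M)$ we have $\|Xw\|_0\le\|w\|_1$, hence also $\|Xw\|_{-1}\le\|w\|_0$ by skew-symmetry and duality. The Friedrichs norms are weighted $\ell^2$ norms, so interpolation (the three lines theorem) gives
$$
\|Xw\|_{t-1}\le\|w\|_t\,.
$$
Now $\|v\|_{3+t}=\|(I-\Delta)^2v\|_{t-1}$, and $(I-\Delta)^2v$ is a linear combination of terms $w$, $Sw$, $Tw$, where $w=S^iT^jv$ with $i+j\le3$. For each such term the norm $\|\cdot\|_{t-1}$ is at most $\|w\|_t\le|v|_{3+t}$.
\end{proof}

\section{Spectral theory of symmetric operators}\label{sec:spectral}

\noindent Let $\mathcal H$ be a Hilbert space with an orthonormal basis $(e_n)$. Let $B$ be the operator given by $Be_n=b_ne_n$, where $b_n>0$ and $\tr B=\sum b_n<+\infty$. Put
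$$
\|v\|_-^2:=\langle Bv,v\rangle=\sum_n b_n|\langle v,e_n\rangle|^2\,,\qquad
\|v\|_+^2:=\sum_n b_n^{-1}|\langle v,e_n\rangle|^2\,,
$$
and $\mathcal H_+:=\{v\in\mathcal H\mid\|v\|_+<+\infty\}$. By the Cauchy--Schwarz inequality, $|\langle v,w\rangle|\le\|v\|_+\|w\|_-$.

\begin{lemma}\label{lemma:key}
Let $V\subset\mathcal H_+$ be a linear subspace, and let $A:V\to\mathcal H_+$ be a linear map such that $\langle Av,w\rangle=\langle v,Aw\rangle$ for all $v,w\in V$. For $\sigma\in\R$, let $K(\sigma)$ be the least constant such that
$$
\|v\|_-\le K(\sigma)\,\|(A-\sigma)v\|_+\,,\quad\text{for all }v\in V\,,
$$
with $K(\sigma)=+\infty$ if there is none. Then, for every $\epsilon>0$,
$$
\Leb\{\sigma\in\R\mid K(\sigma)>1/\epsilon\}\le2\epsilon\tr B\,.
$$
In particular, $K$ is finite almost everywhere.
\end{lemma}

\begin{proof}
The set in question is the union over $v\in V$ of the open sets
$$
E_v:=\{\sigma\in\R\mid\|(A-\sigma)v\|_+<\epsilon\|v\|_-\}\,.
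$$
Each of its compact subsets is covered by finitely many $E_v$. By inner regularity, it is enough to bound the measure of $\bigcup_{v\in W}E_v$ for every finite-dimensional subspace $W\subset V$.

Let $P$ be the orthogonal projection of $\mathcal H$ onto $W$. The operators $A_0:=PA|_W$ and $B_0:=PB|_W$ are Hermitian, $B_0$ is positive definite, and $\tr B_0\le\tr B$. For $\tau\in\R$, let $\mu_1(\tau)\le\dots\le\mu_d(\tau)$ be the eigenvalues of $A_0+\tau B_0$. By the min-max principle, each $\mu_j$ is an increasing function of $\tau$.

Let $v\in W$ and $\sigma\in E_v$. The operator $G:=B_0^{-1}(\sigma-A_0)$ on $W$ is self-adjoint for the product $\langle B_0\,\cdot,\cdot\rangle$, whose norm is $\|\cdot\|_-$. Since $Gv\in W$,
$$
\|Gv\|_-^2=\langle(\sigma-A)v,Gv\rangle\le\|(A-\sigma)v\|_+\,\|Gv\|_-\,.
$$
Hence $\|Gv\|_-<\epsilon\|v\|_-$, and $G$ has an eigenvalue $\tau\in(-\epsilon,\epsilon)$. The equation $Gx=\tau x$ reads $(A_0+\tau B_0)x=\sigma x$. Therefore, for some $j$,
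$$
\sigma=\mu_j(\tau)\in[\mu_j(-\epsilon),\mu_j(\epsilon)]\,.
$$
These $d$ intervals do not depend on $v$ or $\sigma$, and their total length is
$$
\tr(A_0+\epsilon B_0)-\tr(A_0-\epsilon B_0)=2\epsilon\tr B_0\le2\epsilon\tr B\,.\qedhere
$$
\end{proof}

\section{Solving the twisted cohomological equation}\label{sec:solutions}

\subsection{A priori bounds}\label{ss:apriori}

Let $t\in(0,1)$. We apply Lemma~\ref{lemma:key} with
$$
\mathcal H=L^2_h(M)\,,\quad b_n=(1+\lambda_n)^{-1-t}\,,\quad V=H^\infty_h(M)\,,\quad A=\imath S_\theta\,.
$$
Then $\|\cdot\|_\pm=\|\cdot\|_{\pm(1+t)}$ and $A-\sigma=\imath(S_\theta+\imath\sigma)$. The hypotheses hold by Lemmas~\ref{lemma:Weyl} and~\ref{lemma:norms}. So, for every $\theta\in\T$, the least constant $K_t(\theta,\sigma)$ such that
\begin{equation}\label{eq:basic}
\|v\|_{-1-t}\le K_t(\theta,\sigma)\,\|(S_\theta+\imath\sigma)v\|_{1+t}\,,\quad\text{for all }v\in H^\infty_h(M)\,,
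\end{equation}
satisfies
\begin{equation}\label{eq:weak}
\Leb\{\sigma\in\R\mid K_t(\theta,\sigma)>R\}\le2Z_t/R\,,\quad\text{for all }R>0\,.
\end{equation}

\begin{lemma}\label{lemma:apriori}
For every integer $k\ge3$ there is a constant $C_k$ such that, whenever $K_t(\theta,\sigma)$ is finite,
$$
|v|_{k-2-t}\le C_k\,K_t(\theta,\sigma)\,|(S_\theta+\imath\sigma)v|_{k+t}\,,\quad\text{for all }v\in H^\infty_h(M)\,.
$$
\end{lemma}

\begin{proof}
Write $L:=S_\theta+\imath\sigma$ and $K:=K_t(\theta,\sigma)$. The operator $L$ commutes with $S$ and $T$ on $H^\infty_h(M)$. By Lemma~\ref{lemma:norms} and by \eqref{eq:basic} applied to $(I-\Delta)v$,
$$
\|v\|_{1-t}=\|(I-\Delta)v\|_{-1-t}\le K\|(I-\Delta)Lv\|_{1+t}=K\|Lv\|_{3+t}\le CK\,|Lv|_{3+t}\,.
$$
We apply this to the derivatives of $v$ and use the definition \eqref{eq:norm}:
\begin{align*}
|v|_{k-2-t}^2&=\sum_{i+j\le k-3}\|S^iT^jv\|_{1-t}^2\\
&\le C^2K^2\sum_{i+j\le k-3}|S^iT^jLv|_{3+t}^2\le C_k^2K^2\,|Lv|_{k+t}^2\,.\qedhere
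\end{align*}
\end{proof}

\subsection{Smooth solutions}\label{ss:smooth}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta\in\T$. By \eqref{eq:weak}, for almost every $\sigma$ the constants $K_t(\theta,\sigma)$ are finite for all $t\in\{1/2,1/3,\dots\}$. Fix such a $\sigma$ and put $L:=S_\theta+\imath\sigma$.

Since $H^\infty_h(M)$ is dense in $H^{s+1}_h(M)$, the space $\mathcal I^s_{\theta,\sigma}$ is the annihilator of the subspace $LH^\infty_h(M)$ of $H^s_h(M)$. By the Hahn--Banach theorem, the hypothesis on $f$ yields functions $v_n\in H^\infty_h(M)$ such that $Lv_n\to f$ in $H^s_h(M)$.

Given $r<k-2$, choose $t\in\{1/2,1/3,\dots\}$ so small that $r\le k-2-t$ and $k+t\le s$. By Lemma~\ref{lemma:apriori},
$$
|v|_r\le C_{r,s}\,K_t(\theta,\sigma)\,|Lv|_s\,,\quad\text{for all }v\in H^\infty_h(M)\,.
$$
Hence $(v_n)$ is a Cauchy sequence in $H^r_h(M)$ for every $r<k-2$, including $r=0$. Its limit $u$ does not depend on $r$. It solves $Lu=f$, and
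\begin{equation}\label{eq:final}
|u|_r\le C_{r,s}\,K_t(\theta,\sigma)\,|f|_s\,.
\end{equation}
Finally, $k\ge s-1$, so every $r<s-3$ satisfies $r<k-2$.
\end{proof}

\begin{remark}
The sets $\{(\theta,\sigma)\mid K_t(\theta,\sigma)>R\}$ are open. So the exceptional pairs $(\theta,\sigma)$ also form a null subset of $\T\times\R$, by Fubini's theorem.
\end{remark}

\subsection{Product flows}\label{ss:product}

The zeroth Fourier mode of a product flow leads to the untwisted equation. Lemma~\ref{lemma:key} covers this case as well, with the slope of the flow as the spectral parameter. The following statement is proved in \cite[Theorem A1]{F07} for $r<k-3$.

\begin{theorem}\label{thm:untwisted}
For almost every $\theta\in\T$, the conclusion of Theorem~\ref{thm:main} holds with $\sigma=0$, for all $r<k-1$.
\end{theorem}

\begin{proof}
A translation flow is minimal in all but countably many directions \cite[\S1]{MT}. Choose $\theta_0$ so that the flow of $Y:=S_{\theta_0+\pi/2}$ is minimal, and put $X:=S_{\theta_0}$. If $v\in H^\infty_h(M)$ and $Yv=0$, then $v$ is constant. So the formula $A(Yv):=Xv$ defines a linear map on $V:=YH^\infty_h(M)$. It is symmetric, because
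$$
\langle Xv,Yw\rangle=-\langle XYv,w\rangle=\langle Yv,Xw\rangle\,.
$$
Moreover, $S_\theta=\cos(\theta-\theta_0)\,\bigl(X+\tan(\theta-\theta_0)\,Y\bigr)$. We apply Lemma~\ref{lemma:key} with the weights of \S\ref{ss:apriori}, at the parameter $-\tan(\theta-\theta_0)$. For almost every $\theta$ and all $t\in\{1/2,1/3,\dots\}$ we get
$$
\|Yv\|_{-1-t}\le C\,\|S_\theta v\|_{1+t}\,,\quad\text{for all }v\in H^\infty_h(M)\,,
$$
where constants may now depend on $\theta$ and $t$. Since $S$ and $T$ are linear combinations of $Y$ and $S_\theta$, the same bound holds for $Sv$ and $Tv$ in place of $Yv$. Applied to $(I-\Delta)v$, it gives, by Lemma~\ref{lemma:norms},
$$
\|Sv\|_{1-t}+\|Tv\|_{1-t}\le C\,|S_\theta v|_{3+t}\,.
$$
If $v$ has zero average, then $\|v\|_{1-t}\le\|v\|_1\le C(|Sv|_0+|Tv|_0)$, because $\lambda_1>0$. Hence $|v|_{2-t}\le C|S_\theta v|_{3+t}$. The derivatives of $v$ also have zero average, and summing over those of order at most $k-3$ gives
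$$
|v|_{k-1-t}\le C_k\,|S_\theta v|_{k+t}\,.
$$
We conclude as in \S\ref{ss:smooth}. The functions $v_n$ may be taken of zero average, since $S_\theta$ annihilates constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $\theta$ be as in Theorem~\ref{thm:untwisted}. By \eqref{eq:weak}, for $\ell\ne0$,
$$
\Leb\{c\in\R\mid K_t(\theta,\ell c)>|\ell|^t\}\le2Z_t\,|\ell|^{-1-t}\,,
$$
and each $K_t(\theta,\ell c)$ is finite for almost every $c$. By the Borel--Cantelli lemma, almost every $c$ satisfies
$$
\sup_{\ell\ne0}\,|\ell|^{-t}K_t(\theta,\ell c)<+\infty\,,\quad\text{for all }t\in\{1/2,1/3,\dots\}\,.
$$
The equation $X_{\theta,c}u=f$ splits into the equations $(S_\theta+\imath\ell c)u_\ell=f_\ell$. For $D\in\mathcal I^s_{\theta,\ell c}$, the functional $g\mapsto D(g_\ell)$ is $X_{\theta,c}$-invariant, so $D(f_\ell)=0$. Thus Theorem~\ref{thm:untwisted} provides $u_0$, and \S\ref{ss:smooth} provides $u_\ell$ for $\ell\ne0$. Given $r<s-3$ and $\mu<\nu$, we use \eqref{eq:final} with $t$ small enough that also $t\le\nu-\mu$. We obtain
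$$
|u_\ell|_r^2\le C\,(1+\ell^2)^{\nu-\mu}\,|f_\ell|_s^2\,,
$$
with $C$ independent of $\ell$ and $f$. Multiplying by $(1+\ell^2)^\mu$ and summing over $\ell\in\Z$ gives the required bound for $u:=\sum_\ell u_\ell\,e^{\imath\ell\phi}$.
\end{proof}

\begin{thebibliography}{AENSS}

\bibitem[AENSS]{AENSS} M.~Aizenman, A.~Elgart, S.~Naboko, J.~H.~Schenker and G.~Stolz, Moment analysis for localization in random Schr\"odinger operators, {\it Invent. Math.} \textbf{163} (2006), 343--413.

\bibitem[BE]{BE} M.~Sh.~Birman and S.~B.~\`Entina, The stationary method in the abstract theory of scattering, {\it Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{31} (1967), 401--430.

\bibitem[Bo]{Bo} G.~Boole, On the comparison of transcendents, with certain applications to the theory of definite integrals, {\it Philos. Trans. Roy. Soc. London} \textbf{147} (1857), 745--803.

\bibitem[dB]{dB} L.~de Branges, Perturbations of self-adjoint transformations, {\it Amer. J. Math.} \textbf{84} (1962), 543--560.

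\bibitem[FGL]{FGL} F.~Faure, S.~Gou\"ezel and E.~Lanneau, Ruelle spectrum of linear pseudo-Anosov maps, {\it J. \'Ec. polytech. Math.} \textbf{6} (2019), 811--877.

\bibitem[F97]{F97} G.~Forni, Solutions of the cohomological equation for area-preserving flows on compact surfaces of higher genus, {\it Ann. of Math.} \textbf{146} (1997), 295--344.

\bibitem[F07]{F07} \bysame, Sobolev regularity of solutions of the cohomological equation, {\it Ergodic Theory Dynam. Systems} \textbf{41} (2021), 685--789. Numbering as in arXiv:0707.0940.

\bibitem[F22]{F22} \bysame, Twisted cohomological equations for translation flows, {\it Ergodic Theory Dynam. Systems} \textbf{42} (2022), 881--916. Numbering as in arXiv:2007.04084.

\bibitem[MMY05]{MMY05} S.~Marmi, P.~Moussa and J.-C.~Yoccoz, The cohomological equation for Roth-type interval exchange maps, {\it J. Amer. Math. Soc.} \textbf{18} (2005), 823--872.

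\bibitem[MY16]{MY16} S.~Marmi and J.-C.~Yoccoz, H\"older regularity of the solutions of the cohomological equation for Roth type interval exchange maps, {\it Comm. Math. Phys.} \textbf{344} (2016), 117--139.

\bibitem[MT]{MT} H.~Masur and S.~Tabachnikov, Rational billiards and flat structures, in {\it Handbook of Dynamical Systems}, Vol.~1A, North-Holland, Amsterdam, 2002, 1015--1089.

\bibitem[We]{We} F.~Wegner, Bounds on the density of states in disordered systems, {\it Z. Phys. B} \textbf{44} (1981), 9--15.

\end{thebibliography}
\end{document}
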